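\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Cops and Robbers with a fast or rarely seen robber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{inequality}[theorem]{Inequality}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\del}{\partial}

\begin{document}
\maketitle

\begin{abstract}
  We estimate the largest cop number of a connected $n$-vertex graph
  in two variants of Cops and Robbers.  If the robber moves up to $R$
  edges at a time, the answer is $n^{1-\Theta(1/R)}$, up to absolute
  constant factors, uniformly in $R$.  In particular, he can evade a
  linear number of cops only at speed $\Omega(\log n)$, which is best
  possible.  If he moves at speed 1 but is seen only once every
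  $\Delta$ rounds, the answer is $n^{1-\Theta(1/\log \Delta)}$ for
  small $\Delta$, and $n/2^{(1+o(1))\sqrt{2\log_2 n}}$ for large
  $\Delta$.  Thus the long-standing bound of Lu and Peng has the
  correct form for cops who rarely see the robber.  Our approach
  combines expansion, entropy and a random exploration process.
\end{abstract}

\section{Introduction}

In the game of {\em Cops and Robbers}, due to Nowakowski and Winkler
\cite{NW} and to Quilliot \cite{Qu}, a team of cops pursues a robber
on a connected graph.  The cops choose their vertices first, and the
robber then chooses his.  In each round, every cop may cross an edge,
after which the robber may do so.  The cops win if one of them ever
shares a vertex with the robber.  The least number of cops who can
guarantee a win is the {\em cop number}\/ of the graph \cite{AF}.

Meyniel's conjecture \cite{Frankl} asserts that $O(\sqrt n)$ cops
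suffice on $n$ vertices.  For some fifteen years the best bound was
$n/2^{(1-o(1))\sqrt{\log_2 n}}$, proved by Lu and Peng \cite{LP}, by
Scott and Sudakov \cite{SS}, and by Frieze, Krivelevich and Loh
\cite{FKL}.  Very recently Erde \cite{Erde} obtained
$O(n^{3/4}\log n)$ by an entropy argument.  He reports that Geneson
independently found essentially the same bound.

Our first result concerns a robber of {\em speed}\/ $R$, who may
follow any path with at most $R$ edges that contains no cop
\cite{FGKNS}.  Let $f_R(n)$ be the largest cop number of a connected
$n$-vertex graph in this game.  For fixed $R$, Frieze, Krivelevich and
Loh \cite{FKL} proved that
\begin{displaymath}
  n^{1-\frac{1}{R-2}} \leq f_R(n) \leq
  n/\alpha^{(1-o(1))\sqrt{\log_\alpha n}},
  \qquad \alpha = 1+\tfrac1R ,
\end{displaymath}
the lower bound holding for $R>2$.  They also observed that $f_R(n)$
is linear once $R$ is a large multiple of $\log n$.  Mehrabian
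\cite{M} conjectured that $f_R(n)=\Theta(n^{R/(R+1)})$ for fixed $R$,
and Alon and Mehrabian \cite{AM} proved the lower bound.  We determine
the order of the saving in the exponent for all speeds at once.

\begin{theorem}
  \label{thm:fast}
  There is an absolute constant $C$ such that for all positive
  integers $n$ and $R$,
  \begin{displaymath}
    10^{-5}\, n^{1-\frac1R} \leq f_R(n) \leq C n^{1-\frac{1}{200R}} .
  \end{displaymath}
\end{theorem}

\noindent \textbf{Remark.}\, It follows that for
$n^{-1/2}\leq\epsilon\leq 10^{-6}$, the least speed at which the
robber can evade $\epsilon n$ cops on some connected $n$-vertex graph
is $\Theta\big(\log n/\log\frac1\epsilon\big)$.

\vspace{3mm}

This falls short of both Meyniel's and Mehrabian's conjectures, and
for $R=1$ it is weaker than Erde's bound.  Its main content is the
uniformity in $R$.  When $R$ is close to $\log n$ there is no
logarithmic factor to spare, and the robber may have $n^{\Omega(R)}$
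paths to choose from in one round, so the union bound over walks used
in \cite{Erde} is not available.  We instead let randomly placed cops
grow a tree of small expected branching, and charge the robber for
paths in this tree rather than for the paths he really takes.

Our second result concerns information.  After some preparation, the
cops in \cite{FKL} plan all of their moves from the position of the
robber at a single moment, while Erde's cops keep responding to him.
To measure the difference, consider the game in which the robber has
speed 1, but the cops are told his position only before rounds
$1,\Delta+1,2\Delta+1,\ldots$, and must still guarantee capture.
Games with such intermittent {\em sightings}\/ were studied by Clarke
\cite{Clarke} and by Chalopin, Chepoi, Nisse and Vax\`es \cite{CCNV}.
Let $g_\Delta(n)$ be the largest cop number of a connected $n$-vertex
graph in this game.

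\begin{theorem}
  \label{thm:sight}
  The following hold, where $C$ is an absolute constant.
  \begin{description}
  \item[(i)] If $1\leq \log_2\Delta\leq\sqrt{\log_2 n}$, then
    $\frac1{36}\, n^{1-\frac{4}{\log_2\Delta}} \leq g_\Delta(n) \leq
    C n^{1-\frac{1}{400\log_2\Delta}}$.
  \item[(ii)] If $\log_2\Delta\geq\sqrt{2\log_2 n}+1$, then
    $g_\Delta(n)=n/2^{(1+o(1))\sqrt{2\log_2 n}}$.
  \end{description}
\end{theorem}

The upper bound in (ii) holds for every $\Delta$ and uses only the
first sighting.  So one sighting already improves the constant in the
exponent of \cite{FKL,LP,SS} from 1 to $\sqrt2$, and no strategy based
on one sighting can improve it further.

We write $B_r(S)$ for the set of vertices within distance $r$ of $S$,
and $\del S=B_1(S)\setminus S$.  A walk may stay at a vertex during a
step.  If $\lambda$ is a function on the vertices and $P$ is a path,
then $\lambda(P)$ is the sum of $\lambda$ over the vertices of $P$.
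Logarithms are natural unless a base is shown, and $0\log 0=0$.

\section{Preliminaries}

Call an $n$-vertex graph a {\em $p$-expander}\/ if $|\del S|>p|S|$
whenever $1\leq|S|\leq n/2$.  In such a graph,
\begin{equation}
  \label{eq:growth}
  |B_r(S)|\geq\min\{(1+p)^r|S|,\ n/2\}
\end{equation}
for all $S$ and $r$.  The following reduction is taken from
\cite{FKL}.

\begin{lemma}
  \label{lem:reduce}
  Fix either of the two games, and let $0<\theta\leq\frac12$ and
  $C\geq2$.  Suppose that for every $n$, each $n$-vertex
  $n^{-\theta}$-expander has cop number at most $Cn^{1-\theta}$.  Then
  so does each connected $n$-vertex graph.
\end{lemma}

\noindent \textbf{Proof.}\, We use induction on $n$.  If $G$ is not an
$n^{-\theta}$-expander, take $S$ with $1\leq |S|\leq n/2$ and
$|\del S|\leq n^{-\theta}|S|$, and keep a cop on every vertex of
$\del S$.  The robber cannot leave his component of $G-\del S$, which
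has at most $n-|S|$ vertices.  The other cops walk to their starting
positions in that component, wait for a sighting if necessary, and win
there.  We have used at most
$n^{-\theta}|S|+C(n-|S|)^{1-\theta}\leq Cn^{1-\theta}$ cops, since the
derivative of $u^{1-\theta}$ is at least $n^{-\theta}/2$ on $(0,n]$.
\hfill $\Box$

\vspace{3mm}

We need one form of the Chernoff bound.

\begin{fact}
  \label{fact:chernoff}
  A binomial random variable $X$ with mean $\mu$ satisfies
  $\pr{X<\mu/2}\leq e^{-\mu/8}$.
\end{fact}

The next lemma is the Hall-type argument of \cite{FKL,LP,SS}, stated
for all radii simultaneously.

\begin{lemma}
  \label{lem:hall}
  Let $G$ have $n\geq3$ vertices, let $0<\eta\leq1$, and set
  $k=\frac{24}{\eta}\log n$.  At most $2\eta n$ cops can be placed so
  that for every $r\geq1$, every vertex set $A$ has a subset $S$ with
  $|B_r(S)|\leq k|S|$ for which the cops can occupy all of
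  $A\setminus S$ within $r$ moves.
\end{lemma}

\noindent \textbf{Proof.}\, We need only consider $r\leq n$.  Put a
cop on each vertex independently with probability $\eta$.  If
$|B_r(U)|\geq k|U|$, then $B_r(U)$ has fewer than $|U|$ cops with
probability at most $n^{-3|U|}$.  The sum of these bounds over all $r$
and all nonempty $U$ is less than $\frac12$.  By Markov's inequality,
there is thus a placement of at most $2\eta n$ cops for which none of
these events occurs.

Given $A$ and $r$, let $S\subset A$ be maximal with
$|B_r(S)|\leq k|S|$.  By maximality, every nonempty
$U\subset A\setminus S$ has $|B_r(U)|>k|U|$, so $B_r(U)$ contains at
least $|U|$ cops.  Now apply Hall's theorem.  \hfill $\Box$

\section{A single cop}

In this section we study one cop who tries to stand in the robber's
way.  The idea of walking backwards along a forecast of the robber's
future, and of analyzing this by data processing, is due to Erde
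\cite{Erde}.  Our cop follows a forecast of the whole future walk
rather than of one position, which gains a factor of $R$ that we will
need.  Expansion takes the place of the bound on the diameter used in
\cite{Erde}.

Let $R$ and $T$ be positive integers, and let $N=4T$.  A {\em route}\/
is a sequence of walks $P_1,\ldots,P_N$, where $P_t$ leads from a
vertex $z_{t-1}$ to a vertex $z_t$, has between $R$ and $2R$ steps,
and visits no vertex more than twice.  Suppose we are given a set
$\mathcal R$ of routes, and functions $\sigma_1,\ldots,\sigma_N$ on
$\mathcal R$, called {\em signals}.  A {\em plan}\/ specifies a
starting vertex for the cop, and for each $t$ a move which depends
only on $\sigma_1,\ldots,\sigma_t$.  Its {\em score}\/ on a route is
the number of $t$ for which the cop is on $P_t$ after his $t$-th move.

\begin{lemma}
  \label{lem:plan}
  Suppose that $x=\frac{\log n}{R}$ exceeds a sufficiently large
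  absolute constant.  Let $G$ be an $n$-vertex $p$-expander, where
  $0<p\leq1$, $T\geq x/p$ and $2NR\leq n^{1/100}$.  Suppose that for
  each $t$, the values of $\sigma_1,\ldots,\sigma_t$ leave at most
  $n^{1/10}$ possibilities for $z_{t-1}$.  Then there is a random plan
  whose expected score on every route in $\mathcal R$ is at least
  $Re^{x/32}/(8n)$.
\end{lemma}

\noindent \textbf{Proof.}\, By the minimax theorem, it suffices to
achieve this expected score against a random route with a known
distribution.  Let $v_0,\ldots,v_M$ be the concatenation of its walks,
and let $a_t$ be the index at which $P_t$ ends, with $a_0=0$.  Given
the route, choose $L$ uniformly from $\{M-R+1,\ldots,M\}$.  Then
$R\leq L\leq 8TR$, and for $t\leq T$,
\begin{equation}
  \label{eq:far}
  L-t+1\geq M-R-T+2>M-RT\geq a_{3T}.
\end{equation}

Put a token on each of the indices $1,\ldots,L$; a token with index
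$j$ is located at the vertex $v_j$.  Step $t$ has two parts.  First,
if $t\leq T$, every remaining token lowers its index by one.  Second,
all tokens with index at most $a_t$ are {\em collected}.  The tokens
collected in step $t$ have distinct indices in $[a_{t-1},a_t]$, so
they lie on $P_t$, with at most two on any vertex.  Every token is
collected by step $N$.

For $t\leq T$, the first part of step $t$ changes the set of occupied
indices from $[a_{t-1}+1,L-t+1]$ to $[a_{t-1},L-t]$.  Its net effect
is to remove a token from $w_t=v_{L-t+1}$ and to add one at $z_{t-1}$.
Condition on $\sigma_1,\ldots,\sigma_t$.  Let $\mu_t(y)$ and
$\mu'_t(y)$ be the expected numbers of tokens at the vertex $y$ before
and after this first part, and let $\nu_t$ and $\zeta_t$ be the
distributions of $w_t$ and $z_{t-1}$.  Then $\nu_t\leq\mu_t$ and
\begin{equation}
  \label{eq:shift}
  \mu'_t=\mu_t-\nu_t+\zeta_t .
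\end{equation}
The total mass of $\mu_t$ is at most $n^{1/100}$, so the set
$S_t=\{y:\mu_t(y)\geq n^{-1/2}\}$ has size at most $n^{0.51}$.  The
cop starts at a uniformly random vertex, and continues according to
one of two cases.

\vspace{2mm}

\noindent \textbf{Case 1:} $\pr{w_t\in S_t}\geq\frac14$ for some
$t\leq T$.  Let $h=\lceil e^{x/32}\rceil$.  Since
$(1+p)^{2T}\geq e^{pT}\geq h$ and $h|S_t|\leq n/2$, inequality
\eqref{eq:growth} gives $|B_{2T}(U)|\geq h|U|$ for all
$U\subset S_t$.  By Hall's theorem, there are disjoint sets
$D_y\subset B_{2T}(\{y\})$ of size $h$, one for each $y\in S_t$.  The
cop waits until his $t$-th move, when he knows $S_t$.  If he is in
$D_y$, he walks to $y$ and stays there.

From move $3T$ onwards, he is at each vertex of $S_t$ with probability
at least $h/n$.  So his expected score on a given route is at least
$\frac{h}{2n}$ times the number of indices $j>a_{3T}$ with
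$v_j\in S_t$.  By \eqref{eq:far}, the index of $w_t$ is uniform on $R$
indices greater than $a_{3T}$.  Hence this number has expectation at
least $R/4$, as required.

\vspace{2mm}

\noindent \textbf{Case 2:} $\pr{w_t\in S_t}<\frac14$ for all
$t\leq T$.  For $t\leq T$, the cop moves from $y$ to $y'$ with
probability $\kappa_t(y,y')/\mu_t(y)$, where $\kappa_t(y,y')$ is the
conditional expected number of tokens which move from $y$ to $y'$ in
step $t$.  He stays where he is if $\mu_t(y)=0$ or $t>T$.  Let $q_t$
be his distribution after move $t$ on a given route; it depends only
on $\sigma_1,\ldots,\sigma_t$.  The same transition matrix takes
$\mu_t$ to $\mu'_t$ and $q_{t-1}$ to $q_t$.  By induction, $q_{t-1}$
is positive on the support of $\mu_t$, and $q_t$ on that of $\mu'_t$.
Writing $\Phi(\mu)=\sum_y\mu(y)\log\mu(y)$, the log-sum inequality
gives
\begin{equation}
  \label{eq:logsum}
  \sum_y\mu'_t(y)\log q_t(y)-\sum_y\mu_t(y)\log q_{t-1}(y)
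  \geq\Phi(\mu'_t)-\Phi(\mu_t).
\end{equation}
The function $u\log u$ is superadditive and convex, so by
\eqref{eq:shift},
\begin{displaymath}
  \Phi(\mu'_t)\geq\Phi(\mu_t-\nu_t)+\Phi(\zeta_t)
  \geq\Phi(\mu_t)-1-\sum_y\nu_t(y)\log\mu_t(y)-\tfrac1{10}\log n .
\end{displaymath}
The assumption of this case implies that
\begin{displaymath}
  \E\log\mu_t(w_t)\leq
  \left(\tfrac14\cdot\tfrac1{100}-\tfrac34\cdot\tfrac12\right)\log n
  <-0.37\log n .
\end{displaymath}
Therefore the left side of \eqref{eq:logsum} has expectation at least
$\frac14\log n$.

Give a token at $y$ the value $\log(nq(y))$, where $q$ is the current
distribution of the cop, and freeze this value when the token is
collected.  All values start at zero.  We have shown that each of the
first $T$ steps raises the expected total value by at least
$\frac14\log n$, and later steps do not change it.  Thus, if the final
value of token $i$ is $\log(nQ_i)$, Jensen's inequality yields
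\begin{displaymath}
  \E\sum_{i=1}^L nQ_i
  \geq \E[L]\exp\left(\frac{T\log n}{4\,\E[L]}\right)
  \geq Re^{x/32}.
\end{displaymath}
At most two tokens are collected at any vertex in one step, so the
expected score is at least $\frac12\E\sum_iQ_i$.  \hfill $\Box$

\section{Fast robber}

Walking backwards requires undirected edges.  Frieze, Krivelevich and
Loh \cite{FKL} showed that $o(n)$ cops catch an ordinary robber in any
strongly connected digraph, but this already fails at speed 2.

\begin{proposition}
  For even $n$, there is a strongly connected $n$-vertex digraph in
  which $n/2$ cops are needed to catch a robber of speed 2.
\end{proposition}

\noindent \textbf{Proof.}\, Take vertices $a_i,b_i$ for
$1\leq i\leq n/2$, with arcs $b_i\to a_i$ and $a_i\to b_j$ for all
$i,j$.  Fewer than $n/2$ cops always leave some pair $\{a_j,b_j\}$
empty.  The robber starts at such an $a_j$, and on each turn he stays
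at or moves to such an $a_j$.  Its only in-neighbor is $b_j$, so he is
never caught.  \hfill $\Box$

\vspace{3mm}

We return to graphs.  Let $\lambda$ be a nonnegative function on the
vertices, and let $0<\eta\leq1$.  Suppose that each vertex $v$ is {\em
  busy}\/ with probability $1-e^{-\lambda(v)}$ and holds a {\em
  guard}\/ with probability $\eta$, all independently.  The {\em
  exploration}\/ from a vertex $z$ grows a tree with root $z$.  It
processes the tree vertices of depth less than $2R$ in order of depth,
treating a vertex $v$ as follows.
\begin{itemize}
\item If $v$ is busy, it is {\em closed}\/ and gets no children.
\item Otherwise, the neighbors of $v$ which are not yet in the tree
  are added as children of $v$, one at a time.  As soon as one of them
  holds a guard, we stop, assign that guard to $v$, and declare $v$
  closed.  If this never happens, $v$ is {\em open}.
\end{itemize}
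Each guard is assigned at most once, and can reach his assigned vertex
in one move.  Every neighbor of an open vertex of depth $j$ is in the
tree, at depth at most $j+1$.  Let $P(v)$ be the tree path from $z$ to
$v$.

\begin{lemma}
  \label{lem:explore}
  For $B\geq1$, the following both hold with probability at least
  $1-(n+2R\eta^{-2R})e^{-B}$.
  \begin{description}
  \item[(i)] At most $\frac{8B}{\eta}\big(\frac3\eta\big)^R$ vertices
    have depth less than $R$.
  \item[(ii)] Every open vertex $v$ satisfies $\lambda(P(v))<B$.
  \end{description}
\end{lemma}

\noindent \textbf{Proof.}\, Each vertex added to the tree holds a
guard with probability $\eta$, independently of the past.  Let
$s_0=8B/\eta$.  By Fact \ref{fact:chernoff}, with probability at least
$1-ne^{-B}$, for every $s\geq s_0$ for which $s$ vertices are added,
the first $s$ hold at least $\eta s/2$ guards.  Let $n_j$ be the
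number of vertices of depth at most $j$.  The first $n_{j+1}-1$ added
vertices hold at most $n_j$ guards, since each vertex has at most one
child with a guard.  So $n_{j+1}\leq1+\max\{s_0,2n_j/\eta\}$.  By
induction, $n_j\leq s_0(3/\eta)^j$, which proves (i).

For (ii) and $j<2R$, let $Y_j$ be the sum of
$e^{\lambda(P(v))-\lambda(v)}$ over all $v$ of depth $j$, and let
$Z_j$ be the sum of $e^{\lambda(P(v))}$ over those which are not busy.
Condition on everything revealed before $v$ is processed.  Then $v$ is
not busy with probability $e^{-\lambda(v)}$, and in that case its
expected number of children is at most $1/\eta$.  Hence
$\E Z_j=\E Y_j$ and $\E Y_{j+1}\leq\E Z_j/\eta$.  As $Y_0=1$, we get
$\E\sum_{j<2R}Z_j\leq2R\eta^{-2R}$, and Markov's inequality applies.
\hfill $\Box$

\vspace{3mm}

\noindent \textbf{Proof of the upper bound in Theorem
  \ref{thm:fast}.}\, Let $x=\frac{\log n}{R}$ and
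$p=e^{-x/200}=n^{-1/(200R)}$.  By Lemma \ref{lem:reduce}, it suffices
to show that $Cpn$ cops win on an $n$-vertex $p$-expander.  If $x$ is
bounded by a constant, we can put a cop on every vertex.  So assume
that $x$ is large, and set
\begin{displaymath}
  T=\lceil x/p\rceil,\qquad N=4T,\qquad \eta=p/N,\qquad
  B=(N+4)\log n .
\end{displaymath}
The numerical facts used below are collected in Inequality
\ref{ineq:fast}.  Apply Lemma \ref{lem:plan} to the set of all routes,
with signals $\sigma_t=z_{t-1}$, and extend the resulting plans
arbitrarily to all sequences of vertices.  Let $q_t$ be the
distribution of the cop after move $t$, given $z_0,\ldots,z_{t-1}$.

We use three kinds of cops.  For each $t\leq N$, {\em squad}\/ $t$ has
a Poisson number of cops with mean $\eta n$, each with an independent
copy of the random plan.  For each $t\leq N$, {\em team}\/ $t$ has a
guard on each vertex independently with probability $\eta$.  Finally,
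there is a {\em reserve}\/ of $\lfloor\sqrt n\rfloor\leq pn$ cops.
With probability at least $\frac12$, the squads and teams have at most
$4pn$ cops in total.

Fix $t$ and $z_0,\ldots,z_{t-1}$.  Call a vertex busy if a member of
squad $t$ is there after $t$ moves.  The numbers of such members at
different vertices are independent Poisson variables, with means given
by $\lambda=\eta nq_t$.  So Lemma \ref{lem:explore} applies to the
exploration from $z_{t-1}$ with the guards of team $t$.  There are at
most $n^{N+1}$ choices of $t$ and $z_0,\ldots,z_{t-1}$, and the lemma
fails for each with probability at most $2ne^{-B}=2n^{-N-3}$.  We can
therefore fix an outcome with at most $5pn$ cops in which its
conclusions hold for all of these explorations.  In particular, each
has at most $\sqrt n$ vertices of depth less than $R$.

The game is played in $N$ stages.  Stage $t$ begins with the robber at
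a vertex $z_{t-1}$ and the cops to move.  All squads make the $t$-th
move of their plans, and the assigned guards of team $t$ move to their
vertices in the exploration from $z_{t-1}$.  Now every closed vertex
is occupied.  The squads and teams stay put for the rest of the stage,
while the reserve walks to the vertices of depth less than $R$.  The
stage ends when the robber finishes a move at a vertex $z_t$ of depth
at least $R$.

If the root is closed, the robber has been caught.  Otherwise, each of
his moves in this stage starts at an open vertex of depth less than
$R$.  Every step raises his depth by at most one, and he cannot enter
a closed vertex, so he visits only open vertices.  The stage must end,
or else the reserve catches him.  The path $P_t=P(z_t)$ has between
$R$ and $2R$ edges, and by Lemma \ref{lem:explore}(ii) it satisfies
$\eta n\,q_t(P_t)<B$.  Note that he need not have followed $P_t$.

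If he survives all $N$ stages, then $P_1,\ldots,P_N$ is a route, and
the expected score of the random plan on it is $\sum_tq_t(P_t)$.  So
Lemma \ref{lem:plan} gives
\begin{displaymath}
  \tfrac18\eta Re^{x/32}\leq\eta n\sum_{t=1}^Nq_t(P_t)<NB,
\end{displaymath}
contradicting Inequality \ref{ineq:fast}.  \hfill $\Box$

\section{Rarely seen robber}

We begin with what can be done from one sighting.  As in
\cite{FKL,LP,SS}, we block the robber at times which roughly double.
We gain by choosing each time so that the set to be blocked is a thin
layer.

\begin{lemma}
  \label{lem:walls}
  Let $G$, $\eta$ and $k$ be as in Lemma \ref{lem:hall}, let
  $0<\delta\leq\frac12$, and let $l\geq1$.  At most $2l\eta n$ cops
  can be placed so that the following holds.  If they see the robber
  at $v$ before their move, they can move without further information
  so that after $t$ moves he is in $L_0\cup\cdots\cup L_t$.  Here
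  $L_0=\{v\},L_1,L_2,\ldots$ are sets depending only on $v$, and if
  one is empty then so are all later ones.  Moreover, there are times
  $0=t_0<\cdots<t_l$ with $t_i+1\geq(2-\delta)^i$ such that for $i<l$,
  \begin{displaymath}
    \sum_{t_i<t\leq t_{i+1}}|L_t|\leq k|L_{t_i}|
    \qquad\text{and}\qquad
    |L_{t_{i+1}}|\leq\frac{k|L_{t_i}|}{\lceil\delta(t_i+1)\rceil}.
  \end{displaymath}
\end{lemma}

\noindent \textbf{Proof.}\, Place teams $0,\ldots,l-1$ according to
Lemma \ref{lem:hall}.  Suppose that $L_0,\ldots,L_{t_i}$ are defined,
and let $r=t_i+1$.  Choose $S\subset L_{t_i}$ with
$|B_r(S)|\leq k|S|$ such that team $i$ can occupy $L_{t_i}\setminus S$
within $r$ moves.  It does so at once, and remains there.

Let $L_{t_i+1}$ consist of the neighbors of $S$ which lie in no
earlier layer.  For $t>t_i$, provisionally let $L_{t+1}$ consist of
the neighbors of $L_t$ which lie in no earlier layer.  The $r$ layers
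following $L_{t_i}$ are disjoint subsets of $B_r(S)$.  Let
$L_{t_{i+1}}$ be the smallest of the last $\lceil\delta r\rceil$ of
them.  Both displayed bounds follow, and
$t_{i+1}+1\geq2r+1-\lceil\delta r\rceil\geq(2-\delta)r$.  If $i+1<l$,
discard the layers after $L_{t_{i+1}}$ and repeat.

Suppose that the robber is at $u\in L_s$ after $t\geq s$ moves, and
survives the next move of the cops.  Then $u$ is not among the
vertices to be occupied, because those in $L_s$ are occupied from the
cops' move $s+1$ onwards.  So all neighbors of $u$ lie in
$L_0\cup\cdots\cup L_{s+1}$, and the claim about his position follows
by induction.  \hfill $\Box$

\vspace{3mm}

\noindent \textbf{Proof of the upper bound in Theorem
  \ref{thm:sight}(ii).}\, Fix $0<\delta\leq\frac12$, let $n$ be large,
and choose $\eta$ so that $\log_2k=(1-\delta)\sqrt{2\log_2n}$.  Write
$K=\log_2(k/\delta)$ and $b=\log_2(2-\delta)\geq1-\delta$.  In Lemma
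\ref{lem:walls} we have $|L_{t_{i+1}}|\leq2^{K-bi}|L_{t_i}|$, so
\begin{displaymath}
  \log_2|L_{t_i}|\leq Ki-b\binom i2\leq\frac{(K+1)^2}{2b}
  \leq(1-\delta+o(1))\log_2n .
\end{displaymath}
The second expression is negative for $i=l=\lceil2K/b\rceil+2$, so
$L_{t_l}$ is empty.  The robber is therefore confined forever to a
known set of size at most $1+k\sum_{i<l}|L_{t_i}|\leq
n^{1-\delta+o(1)}$, and that many further cops can fill it.  The total
number of cops is $O(n(\log n)^{3/2}/k)$.  Since $\delta$ is
arbitrary, this gives the required bound, for every $\Delta$.
\hfill $\Box$

\vspace{3mm}

For small $\Delta$, the same lemma localizes the robber well enough
for Lemma \ref{lem:plan} to apply.

\vspace{3mm}

\noindent \textbf{Proof of the upper bound in Theorem
  \ref{thm:sight}(i).}\, Let $\Delta\geq2$ and
$p=n^{-1/(400\log_2\Delta)}$.  By Lemma \ref{lem:reduce}, it suffices
to show for all $n$ that $Cpn$ cops win on an $n$-vertex $p$-expander.
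We may assume that $n$ exceeds a large absolute constant.  If
$\log_2\Delta>\sqrt{\log_2n}$, the previous proof uses at most
$n/2^{\sqrt{\log_2n}}\leq pn$ cops.  Otherwise, set
\begin{displaymath}
  T=\left\lceil\frac{\log n}{p}\right\rceil,\qquad N=4T,\qquad
  \eta=p^3,\qquad\delta=\frac12,\qquad l=\lceil2\log_2\Delta\rceil .
\end{displaymath}
The numerical facts used below are in Inequality \ref{ineq:sight}.

For each sighting in the first $N$ rounds, use a separate copy of the
cops of Lemma \ref{lem:walls}.  This takes at most $2Nl\eta n\leq pn$
cops.  Since $t_l+1\geq(3/2)^l\geq\Delta$, during the $\Delta-1$ moves
after a sighting the robber stays in a known set of size at most
$1+k+\cdots+k^l\leq n^{1/10}$.

Let $\mathcal R$ be the set of walks $z_0,\ldots,z_N$ that he can
complete against these cops.  Regard them as routes with $R=1$ and
$P_t=(z_{t-1},z_t)$, and let $\sigma_t$ be his position at the latest
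sighting before the cops' $t$-th move.  Lemma \ref{lem:plan} applies.
A score is at most $N$, so on each route the random plan has a
positive score with probability at least $n^{1/32}/(8Nn)$.  A positive
score means that the robber is caught.  Add $\lceil pn\rceil$ cops
with independent random plans.  The expected number of routes on which
none of them scores is at most
$n^{N+1}\exp\big(-pn^{1/32}/(8N)\big)<1$, so some choice of plans
wins.  \hfill $\Box$

\section{Lower bound for fast robber}

As in \cite{FKL}, the robber stays in a well-connected subgraph which
avoids the neighborhoods of the cops.  To obtain uniform constants, we
use the theorem of Marcus, Spielman and Srivastava \cite{MSS}: for all
$m\geq1$ and $d\geq3$, there is a $d$-regular bipartite multigraph on
$2m$ vertices whose eigenvalues, apart from one copy of each of
$\pm d$, have absolute value at most $2\sqrt{d-1}$.  Such a multigraph
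is connected.  If $e(X,Y)$ counts its edges from $X$ to $Y$, then
expanding in eigenvectors gives
\begin{equation}
  \label{eq:mixing}
  e(X,Y)\leq\frac dm|X||Y|+2\sqrt{d|X||Y|}
\end{equation}
for all vertex sets $X$ and $Y$.

In this section and the next, we may add vertices by attaching a path
at a single vertex.  The robber stays in the original graph, and
treats any cop on the path as standing at that vertex.

\vspace{3mm}

\noindent \textbf{Proof of the lower bound in Theorem
  \ref{thm:fast}.}\, Assume that $n\geq2$, and take
$m=\lfloor n/2\rfloor$ and $d=\lceil100m^{1/R}\rceil$.  We play on the
underlying graph of the multigraph above, against at least one and at
most $\frac{m}{100(d+1)}$ cops.  Let $F$ be the set of vertices within
distance 1 of a cop, so $|F|\leq m/100$.

Starting with $S=\emptyset$, repeatedly add to $S$ a vertex outside
$F\cup S$ which has more than $d/2$ edges to $F\cup S$.  If $|S|$
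reached $|F|$, then \eqref{eq:mixing} would give
\begin{displaymath}
  \frac d2|F|<e(S,F\cup S)\leq\left(\frac d{50}+2\sqrt{2d}\right)|F|,
\end{displaymath}
which is false for $d\geq100$.  So the process stops after discarding
fewer than $m/50$ vertices, including $F$.  Call the subgraph induced
by the others the {\em core}.  Its degrees are at least $d/2$.

Let $X$ be a nonempty subset of the core, and let $Y$ be $X$ together
with its neighbors in the core.  Then $e(X,Y)\geq d|X|/2$.  If
$|Y|\leq m/4$, then \eqref{eq:mixing} gives
$|Y|\geq\frac d{64}|X|\geq m^{1/R}|X|$.  Hence every ball of radius
$R$ in the core has more than $m/4$ vertices.

The robber starts in the core, where he cannot be caught in one move.
After the cops move they are still in $F$, so the old core contains no
cop.  His ball of radius $R$ in the old core meets the new core, and
he moves there.  Thus he escapes forever, and
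$f_R(n)>\frac{m}{100(d+1)}\geq10^{-5}n^{1-1/R}$.  \hfill $\Box$

\section{Lower bounds for rarely seen robber}

Given positive integers $m_1,\ldots,m_d$, let $H$ be the graph on
$\mathbb Z_{m_1}\times\cdots\times\mathbb Z_{m_d}$ in which distinct
vertices are adjacent if one is obtained from the other by adding a
vector in $\{0,1\}^d$.  Define
\begin{displaymath}
  m=\max_im_i,\qquad a(j)=|\{i:m_i>j+1\}|,\qquad
  A=2(d+1)\sum_{j=0}^{2m-1}2^{a(j)} .
\end{displaymath}

\begin{lemma}
  \label{lem:torus}
  If $\Delta\geq m$, then a robber who is seen once every $\Delta$
  rounds can evade any $|V(H)|/(9A)$ cops on $H$.
\end{lemma}

\noindent \textbf{Proof.}\, Let $V_j=\prod_i\min\{j+1,m_i\}$.  We
first bound the size of a ball of radius $r$.  Consider the $a=a(r)$
coordinates with $m_i>r+1$.  A walk of $r$ steps changes them by
integers which, together with 0, lie in an interval of length $r$.
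Choosing first which of these $a+1$ numbers is smallest, we find at
most $(a+1)(r+1)^a$ possibilities.  So the ball has at most $(d+1)V_r$
vertices.  In particular, a ball of radius $2j+1$ has at most
$(d+1)2^{a(j)}V_j$ vertices.

For a given position of the cops, let $n_j(z)$ be the number of cops
within distance $2j+1$ of the vertex $z$, and define
\begin{displaymath}
  \Psi(z)=\sum_{j=0}^{2m-1}\frac{2n_j(z)}{V_j}.
\end{displaymath}
By the bound on balls, the average of $\Psi$ over all vertices is at
most $\frac19$.

Fix a strategy for the cops.  Split the $\Delta$ rounds following each
sighting into phases, each with at least $m$ and at most $2m-1$
rounds.  We show that the robber can begin every phase at a vertex $z$
with $\Psi(z)\leq\frac13$.  He can certainly choose his starting
vertex in this way.

Until a capture occurs, the cops' moves during a phase are determined
at its start.  Let the robber take the following random walk.  For
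each $i$ he independently picks $\theta_i$ uniformly from $[0,1]$.  In
each of his first $m_i-1$ moves, he increases coordinate $i$ by one
with probability $\theta_i$, and afterwards he leaves it alone.  A
binomial variable with a uniformly random success probability is
uniformly distributed.  So his position after $j$ moves is uniform on
a set of $V_j$ vertices, and his final position is uniform on $H$.

A cop can meet him at his $j$-th position only by being there after
move $j$ or move $j+1$.  This requires the cop to start within
distance $2j+1$ of $z$, and has probability at most $2/V_j$.  So the
robber is caught during the phase with probability at most
$\Psi(z)\leq\frac13$.  By Markov's inequality, his final vertex has
$\Psi>\frac13$, for the final position of the cops, with probability
at most $\frac13$.  Some walk avoids both events, and he takes it.
\hfill $\Box$

\vspace{3mm}

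\noindent \textbf{Proof of the lower bounds in Theorem
  \ref{thm:sight}.}\, For (i), take
$d=\lfloor\log n/\log\Delta\rfloor$ and $m_1=\cdots=m_d=\Delta$.  Then
$n/\Delta<|V(H)|\leq n$ and
$9A\leq36(d+1)\Delta2^d\leq36\Delta4^d$.  So
$g_\Delta(n)\geq n/(36\Delta^24^d)$, and each of $\Delta^2$ and $4^d$
is at most $n^{2/\log_2\Delta}$.

For (ii), let $s$ be the largest integer with $2^{s(s+1)/2}\leq n$, so
that $s\leq\sqrt{2\log_2n}$.  Take the $s+1$ sides $2,4,\ldots,2^s$
and $\lfloor n/2^{s(s+1)/2}\rfloor$.  Then $n/2<|V(H)|\leq n$ and
$m\leq2^{s+1}\leq\Delta$.  For $j<2m$ we have
$2^{a(j)}\leq2^{s+3}/(j+1)$, so $A=O(s^22^s)$.  Therefore
\begin{displaymath}
  g_\Delta(n)=\Omega\left(\frac{n}{2^{\sqrt{2\log_2n}}\log n}\right),
\end{displaymath}
which completes the proof.  \hfill $\Box$

\section{Concluding remarks}

We have not optimized the constant 200 in Theorem \ref{thm:fast}, and
we expect that $f_R(n)=n^{1-(1+o(1))/R}$ whenever $R\to\infty$ and
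$R=o(\log n)$.  Our proof cannot give this.  It uses a separate squad
and team in each of the $N$ stages, to keep the explorations
independent, and $N$ is itself a power of $n^{1/R}$.  It would be
interesting to reuse the same cops throughout.

For the rarely seen robber, the constant in the exponent of Theorem
\ref{thm:sight}(i) remains open.  That theorem does have a consequence
for the ordinary game.  Together with the monotonicity in $\Delta$ of
the hypothesis of Lemma \ref{lem:torus}, it shows that
$n^{1-\epsilon}$ cops, for fixed $\epsilon>0$ and large $n$, can win
on all connected graphs with a sighting every $\Delta$ rounds only if
$\Delta\leq2^{O(1/\epsilon)}$.  It would be nice to know how often the
cops must look in order to match the best bounds for a fully visible
robber.

\appendix

\section{Routine inequalities}

\begin{inequality}
  \label{ineq:fast}
  Let $n=e^{Rx}$ with $R\geq1$, and let $p=e^{-x/200}$,
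  $N=4\lceil x/p\rceil$, $\eta=p/N$ and $B=(N+4)\log n$.  If $x$
  exceeds a sufficiently large absolute constant, then
  \begin{displaymath}
    2NR\leq n^{1/100},\qquad 2R\eta^{-2R}\leq n,\qquad
    \frac{8B}{\eta}\left(\frac3\eta\right)^R\leq\sqrt n,\qquad
    \frac18\eta Re^{x/32}>NB .
  \end{displaymath}
\end{inequality}

\noindent \textbf{Proof.}\, We have $N\leq8x/p$, so for large $x$,
$2N\leq e^{x/150}\leq n^{1/150}$ and $1/\eta\leq e^{x/80}$.  Hence
$\eta^{-R}\leq n^{1/80}$.  Also $R\leq3^R\leq n^{2/x}$, and $n\geq e^x$
is large.  The first three inequalities follow.  For the last,
$B\leq2NRx$, so
\begin{displaymath}
  \frac{8NB}{\eta R}\leq\frac{16N^3x}{p}\leq2^{13}x^4e^{x/50}<e^{x/32}.
\end{displaymath}
\hfill $\Box$

\begin{inequality}
  \label{ineq:sight}
  Let $1\leq\log_2\Delta\leq\sqrt{\log_2n}$, and let
  $p=n^{-1/(400\log_2\Delta)}$, $N=4\lceil(\log n)/p\rceil$,
  $\eta=p^3$, $k=\frac{24}\eta\log n$ and $l=\lceil2\log_2\Delta\rceil$.
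  If $n$ exceeds a sufficiently large absolute constant, then
  \begin{displaymath}
    2N\leq n^{1/100},\qquad2Nl\eta\leq p,\qquad2k^l\leq n^{1/10},
    \qquad\frac{pn^{1/32}}{8N}>(N+1)\log n .
  \end{displaymath}
\end{inequality}

\noindent \textbf{Proof.}\, Since
$2^{\sqrt{\log_2n}/400}\leq1/p\leq n^{1/400}$, we have
$\log n=(1/p)^{o(1)}$.  So for large $n$, $N\leq p^{-1.1}$,
$l\leq p^{-0.1}$ and $k\leq p^{-4}$.  This gives the first two
inequalities.  As $l\leq3\log_2\Delta$, we have $k^l\leq n^{3/100}$,
which gives the third.  Finally,
$8N(N+1)(\log n)/p\leq p^{-4}\leq n^{1/100}$.  \hfill $\Box$

\end{document}
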